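\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Hard Lefschetz theorem and Hodge--Riemann relations for valuations with arbitrary reference bodies.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{q.e.d.}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle
\begin{abstract}
We prove the injectivity in the hard Lefschetz theorem for translation invariant valuations, and the Hodge--Riemann relations, for reference bodies with no regularity at all. The valuations are linear combinations of mixed volumes of Minkowski summands of one body with non-empty interior, and the other reference bodies are arbitrary. The result contains the Alexandrov--Fenchel inequality, McMullen's inequalities for simple polytopes, and the inequalities of Bernig, Kotrbat\'y, and Wannerer for smooth positively curved bodies. It applies to all smooth valuations as soon as the distinguished body is of class $C^{1,1}$.
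\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

The hard Lefschetz theorem for valuations was discovered by Alesker \cite{A} for the operator of mixing with a Euclidean ball. It is now known for mixing with smooth positively curved bodies. The purpose of this paper is to treat arbitrary convex bodies.

We start with the notation. A \emph{body} is a non-empty convex compact subset of $\RR^n$. We write $B$ for the unit ball, and $\cK^\infty_+$ for the class of bodies with $C^\infty$ boundary of positive Gauss curvature. A real function $\phi$ on bodies is a \emph{valuation} if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. Let $Val_j$ be the space of continuous translation invariant $j$-homogeneous valuations, and $Val_j^{sm}$ the subspace of $GL(n)$-smooth vectors. Each body $C$ defines an operator
$$\Lambda_C:Val_j\to Val_{j-1},\qquad (\Lambda_C\phi)(K)=\frac{d}{dt}\Big|_{t=0}\phi(K+tC).$$
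These operators commute and are Minkowski linear in $C$. For a tuple $\bD=(D_1,\dots,D_q)$ put $\Lambda_\bD=\Lambda_{D_1}\cdots\Lambda_{D_q}$. Applying such products to the volume one gets mixed volumes:
\begin{equation}\label{mv}
\Lambda_{A_1}\cdots\Lambda_{A_k}\vol=\tfrac{n!}{(n-k)!}\,V(A_1,\dots,A_k,\,\cdot\,[n-k]).
\end{equation}
If $\phi=P\vol$ and $\psi=Q\vol$, where $P,Q$ are polynomials in the operators $\Lambda_A$, then $\phi*\psi:=P\psi=Q\phi$ depends only on $\phi$ and $\psi$. This is the convolution of Bernig and Fu \cite{BF}. We identify $Val_0$ with $\RR$.

Alesker's theorem says that $\Lambda_B^{n-2k}:Val^{sm}_{n-k}\to Val^{sm}_k$ is bijective on even valuations. The parity assumption was removed by Bernig and Br\"ocker \cite{BB}. Kotrbat\'y \cite{Ko} conjectured a mixed version together with Hodge--Riemann relations. After partial results in \cite{Ko,KW1,KW2} the conjecture was settled as follows.

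\medskip
{\bf Theorem.} (Bernig, Kotrbat\'y, Wannerer \cite{BKW}) {\itshape Let $C,D_1,\dots,D_{n-2k}\in\cK^\infty_+$. Then $\Lambda_\bD:Val^{sm}_{n-k}\to Val^{sm}_k$ is bijective. If $0\ne\phi\in Val^{sm}_{n-k}$ and $\Lambda_C\Lambda_\bD\phi=0$, then $(-1)^k\phi*\Lambda_\bD\phi>0$.}

\medskip
In \cite{BKW} the inequality is also extended to combinations of the valuations (\ref{mv}) in which the $A_i$ have $C^{1,1}$ support functions, the bodies $C,D_j$ remaining in $\cK_+^\infty$. McMullen \cite{M} had proved the same inequality when all of $A_i,C,D_j$ are strongly isomorphic simple polytopes. For $k=1$ it is the Alexandrov--Fenchel inequality, which passes to all bodies by continuity. For $k\geq2$ approximation destroys the hypothesis $\Lambda_C\Lambda_\bD\phi=0$, and van Handel \cite{vH} showed that the inequality can fail for general bodies. We show that a relation between the $A_i$ and $C$ can replace every regularity assumption.

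\medskip
{\bf Definition.} {\itshape A body $A$ is a summand of $C$ if $C=A+A'$ for some body $A'$. Let $\cA^k(C)\subset Val_{n-k}$ be the span of the valuations (\ref{mv}) in which all $A_i$ are summands of $C$. Let $\tA^k(C)\supset\cA^k(C)$ be the span of those in which $A_2,\dots,A_k$ are summands of $C$ and $A_1$ is any body.}

\medskip
Throughout $1\le k\le n/2$; the case $k=0$ reduces to the positivity and monotonicity of mixed volumes. Our first result is the hard Lefschetz theorem, in the form of a cancellation law.

\medskip
{\bf Theorem 3.1.1.} {\itshape Let $C$ have non-empty interior, and let $D_1,\dots,D_q$ be arbitrary bodies, $0\le q<n-2k$. If $\phi\in\cA^k(C)$ and $\Lambda_C\Lambda_\bD\phi=0$, then $\Lambda_\bD\phi=0$. Consequently, for any bodies $C_1,\dots,C_{n-2k}$ with non-empty interior, $\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}$ is injective on $\bigcap_i\cA^k(C_i)$.}

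\medskip
The second result gives the Hodge--Riemann relations.

\medskip
{\bf Theorem 3.1.2.} {\itshape Let $C$ have non-empty interior, and let $D_1,\dots,D_{n-2k}$ be arbitrary bodies. If $\phi\in\tA^k(C)$ and $\Lambda_C\Lambda_\bD\phi=0$, then
$$(-1)^k\,\phi*\Lambda_\bD\phi\geq0.$$
For $\phi\in\cA^k(C)$ equality holds if and only if $\Lambda_\bD\phi=0$.}

\medskip
For $k=1$ the inequality involves no condition on summands, so it is the general Alexandrov--Fenchel inequality. Strongly isomorphic polytopes are summands of each other up to dilation, and a body with $C^{1,1}$ support function is, up to dilation, a summand of any body from $\cK^\infty_+$. Hence the two theorems contain the inequalities of \cite{M} and \cite{BKW} with their equality cases.

We say that $C$ is \emph{of class $C^{1,1}$} if a ball of positive radius is a summand of $C$. All bodies with $C^2$ boundary are of this class, and so is $K+\eps B$ for any body $K$. Vanishing curvature and flat faces are allowed. For such $C$ the space $\cA^k(C)$ contains $Val^{sm}_{n-k}$, and we get

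\medskip
{\bf Corollary 3.1.3.} {\itshape a) If $C_1,\dots,C_{n-2k}$ are of class $C^{1,1}$, then $\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}$ is injective on $Val^{sm}_{n-k}$, and the form $\phi*\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}\psi$ on $Val^{sm}_{n-k}$ is non-degenerate.

b) If $C$ is of class $C^{1,1}$, then Theorem 3.1.2, with its equality case, holds for all $\phi\in Val^{sm}_{n-k}$ and arbitrary bodies $D_1,\dots,D_{n-2k}$.}

\medskip
For $k\ge2$ the number of unrestricted bodies $A_i$ in Theorem 3.1.2 is optimal: the inequality fails with two of them, and the equality statement fails with one. Surjectivity of $\Lambda_C^{n-2k}:\cA^k(C)\to\cA^{n-k}(C)$ fails in general, and we do not reprove the surjectivity in \cite{BKW}. For $k=1$ the kernel of $\Lambda_\bD$ is governed by the equality cases of the Alexandrov--Fenchel inequality; see \cite[Section 7.6]{S} and the recent preprint of Xiong and Zou \cite{XZ}. For $k\geq2$ we do not know whether $C^{1,1}$ can be weakened to $C^1$ in Corollary 3.1.3 a).

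The proof has an analytic and an algebraic part. First we attach to any finite family of bodies a module, in general of infinite dimension, which satisfies the mixed Hodge--Riemann relations and respects all linear relations between the valuations (\ref{mv}). It is the $L^2$-cohomology of a complete K\"ahler metric on $(\CC^*)^n$. The use of such metrics for mixed volumes goes back to Gromov \cite{G1}, and X.~Wang \cite{W} proved the Alexandrov--Fenchel inequality in this way without compactification. Our potential is the logarithmic Laplace transform, whose self-concordance underlies the work of Bubeck and Eldan \cite{BE}. We pass from Timorin's pointwise theorem \cite{T} to cohomology following Dinh and Nguy\^en \cite{DN}.

The bodies $C,D_j$ lie on the boundary of the positive cone of this module. In finite dimensions the boundary is described by the descent lemma \cite{CKS,C} and by the decomposition theorem, proved for abstract Lefschetz modules by Amini, Huh, and Larson \cite{AHL}. Together with Karu's theorem \cite{Ka} these are the closest earlier results when all bodies are polytopes. In the algebraic part we replace them by inequalities whose constants do not depend on the dimension of the module.

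The module is constructed in Section 1, and the inequalities are proved in Section 2. In Subsection 3.1 we deduce the results stated above, and Subsection 3.2 contains the counterexamples.

\section{The Lefschetz module of a family of bodies.}
In Subsection 1.1 we state the existence theorem. Its proof occupies the other three subsections.

\subsection{Lefschetz modules.}
Let $R=\RR[x_1,\dots,x_s]$. We order linear forms coefficientwise, and denote by $\cP$ the cone of linear forms with all coefficients positive.

A \emph{Lefschetz module of degree $N$} is a graded $R$-module $H=\bigoplus_{j=0}^NH^j$ with a symmetric bilinear form such that $(x_i\alpha,\beta)=(\alpha,x_i\beta)$ and $(H^i,H^j)=0$ for $i+j\neq N$, and which has the following two properties. For $2j\le N$, any $\omega_0,\dots,\omega_{N-2j}\in\cP$, and $T=\omega_1\cdots\omega_{N-2j}$:
\begin{itemize}
\item[(HL)] $T:H^j\to H^{N-j}$ is bijective;
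\item[(HR)] $(-1)^j(\alpha,T\alpha)>0$ if $0\ne\alpha\in H^j$ and $\omega_0T\alpha=0$.
\end{itemize}
The name is taken from \cite{AHL}, but we do not assume that $\dim H<\infty$.

Fix bodies $K_1,\dots,K_s$ whose sum $K$ has non-empty interior. For $P\in R$ put $P(\Lambda)=P(\Lambda_{K_1},\dots,\Lambda_{K_s})$.

\begin{theorem}\label{module}
There is a Lefschetz module $H$ of degree $n$, with $H^0$ spanned by a vector $\one$, such that for homogeneous $P\in R$:

(i) $(\one,P\one)=P(\Lambda)\vol$ if $\deg P=n$;

(ii) if the valuation $P(\Lambda)\vol$ vanishes, then $P\one=0$.
\end{theorem}

In this section $c$ denotes positive constants which may depend on the bodies. We assume, as we may, that $0$ is an interior point of $K$.

\subsection{A complete K\"ahler metric.}
Let $h_i$ be the support function of $K_i$, and $\mu_i$ the uniform probability measure on $K_i$ within its affine hull. Put
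$$f_i(u)=\log\int e^{\langle u,x\rangle}d\mu_i(x),\qquad F=\sum_i f_i,\qquad l(u)=\log(3+|u|).$$
Contract $K_i$ with ratio $(1+|u|\operatorname{diam}K_i)^{-1}$ towards a point where $\langle u,\cdot\rangle$ is maximal. On the contracted body $\langle u,x\rangle\ge h_i(u)-1$. Therefore
\begin{equation}\label{log}
0\le h_i-f_i\le c\,l.
\end{equation}

The derivative $D^jf_i(u)[v,\dots,v]$ is the $j$-th cumulant of $\xi=\langle v,x\rangle$ under the log-concave probability measure proportional to $e^{\langle u,x\rangle}\mu_i$. In particular $f_i$ is convex, and $|v|_u^2:=D^2F(u)[v,v]$ is positive definite. Log-concave random variables satisfy $\mathbb E|\xi-\mathbb E\xi|^j\le c_j(\operatorname{Var}\xi)^{j/2}$ by Borell's lemma \cite{Bo}. After polarization this gives
\begin{equation}\label{sc}
|D^jf_i(u)[v_1,\dots,v_j]|\le c_j|v_1|_u\cdots|v_j|_u\qquad(j\geq2).
\end{equation}
The case $j=3$ shows that $|\frac d{dt}|v|_{u+tv}^{-1}|\le c$ and $|\frac d{dt}\log|w|_{u+tv}|\le c|v|_{u+tv}$. Write $\cE_u(\rho)=\{u+v:|v|_u\le\rho\}$. By integration, there is $\rho>0$, fixed from now on, such that
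\begin{equation}\label{slow}
\tfrac12|\cdot|_u\le|\cdot|_{u'}\le2|\cdot|_u\qquad\text{for all }u\text{ and all }u'\in\cE_u(2\rho).
\end{equation}
If $|v|_u=\rho$, then $F(u+v)+F(u-v)\le2F(u)+4\rho^2\le c(1+|u|)$. On the other hand $F(w)\geq|w|/c-c$ by (\ref{log}). Hence for all $u,v$
\begin{equation}\label{size}
|v|\le c(1+|u|)\,|v|_u.
\end{equation}
By (\ref{slow}) and (\ref{size}), the function $l$ varies by a bounded factor on each $\cE_u(2\rho)$.

Let $X=\CC^n/\sqrt{-1}\,\mathbb Z^n$ with coordinates $u+\sqrt{-1}\,y$. Normalize $dd^c$ so that $dd^cg=\sum g_{ab}\,du_a\wedge dy_b$ for $g=g(u)$. Put $\theta_i=dd^cf_i$. Then $\theta=\sum\theta_i$ is a K\"ahler form, complete by (\ref{size}), and $0\le\theta_i\le\theta$. All norms of forms refer to $\theta$. Fix a smooth compactly supported $\chi$ equal to $1$ near $0$, and put $\chi_b(u)=\chi(u/b)$. By (\ref{size}) the forms $d\chi_b$ and $dd^c\chi_b$ are bounded uniformly in $b\geq1$.

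For $\lambda_i>0$ the gradient of the strictly convex function $\sum\lambda_if_i$ is a diffeomorphism onto the interior of $K_\lambda=\sum\lambda_iK_i$. Indeed $\nabla f_i\in K_i$, and by (\ref{log}) the function $\sum\lambda_if_i-\langle x,\cdot\rangle$ attains its minimum for every interior point $x$ of $K_\lambda$. Thus $\int_X(\sum\lambda_i\theta_i)^n=n!\vol(K_\lambda)$, and so
\begin{equation}\label{int}
\int_XP(\theta_1,\dots,\theta_s)=P(\Lambda)\vol\qquad\text{if }\deg P=n.
\end{equation}

The volume of $X$ projects to the finite measure $d\mu=\det D^2F\,du$ on $\RR^n$. Since $F$ is convex and $F(0)=0$, we have $\langle\nabla F(u),u\rangle\geq F(u)\geq h_K(u)-c\,l(u)$. So $\nabla F(u)$ lies within distance $c\,l(u)/|u|$ of $\partial K$. It follows that $\mu\{|u|>b\}=O(b^{-1}\log b)$, whence
\begin{equation}\label{tail}
\int l^p\,d\mu<\infty\qquad\text{for all }p.
\end{equation}

\subsection{$L^2$-cohomology.}
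All forms below are real and invariant under translations in $y$. Let $Z^j$ be the Hilbert space of closed square integrable $(j,j)$-forms. Let $E^j\subset Z^j$ be the closure of the space of forms $dd^c\gamma$ with $\gamma$ smooth and compactly supported. Put
$$H^j=Z^j/E^j,\qquad(\alpha,\beta)=\int_X\alpha\wedge\beta,$$
and let $x_i$ act as multiplication by $\theta_i$. The pairing and the action are well defined and bounded. The space $H^0$ is spanned by the constant $\one$, and (\ref{int}) is part (i) of Theorem \ref{module}.

We use the following standard facts on complete K\"ahler manifolds (see \cite[Chapters VI, VIII]{D} and \cite{G2}). The Laplacian $\Delta$ is essentially self-adjoint, and harmonic $L^2$-forms are closed and coclosed. Bounded Borel functions of $\Delta$ preserve types and commute with $d$, with $L=\theta\wedge\cdot$, and with its adjoint $L^*$. By the K\"ahler identities, $\Delta\psi=a\,dd^cL^*\psi$ for closed $(j,j)$-forms $\psi$, where $a\neq0$ is a constant.

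Suppose that $\psi\in Z^j$ has spectrum in a compact subset of $(0,\infty)$. Then
\begin{equation}\label{ddc}
\psi=dd^c\gamma,\qquad\gamma=aL^*\Delta^{-1}\psi.
\end{equation}
The form $\gamma$ has bounded spectrum, so it is smooth and $\gamma,d\gamma\in L^2$. Hence $\psi=\lim_{b\to\infty} dd^c(\chi_b\gamma)\in E^j$. Thus $E^j$ is the orthogonal complement of the harmonic forms in $Z^j$, and the forms (\ref{ddc}) are dense in it. Consequently $H^j$ is isometric to the space of harmonic $(j,j)$-forms, and the Hodge star shows that the pairing identifies $H^{n-j}$ with the dual of $H^j$.

\begin{lemma}
$H$ satisfies (HL) and (HR).
\end{lemma}
\begin{proof}
Let $r=n-2j\ge0$. Regard $\omega_0,\dots,\omega_r\in\cP$ as K\"ahler forms, and put $T=\omega_1\cdots\omega_r$. Timorin's theorem \cite{T} says that, at each point, $(-1)^j\alpha^2T>0$ for every non-zero real $(j,j)$-form $\alpha$ with $\omega_0T\alpha=0$. The $\omega_i$ lie between two positive multiples of $\theta$. By compactness we get, for all square integrable $(j,j)$-forms,
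\begin{equation}\label{tim}
c^{-1}\|\alpha\|_{L^2}^2\le(-1)^j\int_X\alpha^2T+c\,\|\omega_0T\alpha\|_{L^2}^2,
\end{equation}
where $c$ depends only on $n$ and on these two multiples.

The integral vanishes for $\alpha\in E^j$. So the operator $\omega_0T:E^j\to E^{n-j+1}$ is bounded below, and uniformly so along the segment joining $(\omega_0,\dots,\omega_r)$ to $(\theta,\dots,\theta)$. We claim that it is onto. For $j=0$ the target is zero. For $j\geq1$ the method of continuity reduces the claim to the density of $L^{r+1}E^j$. Take $\psi\in E^{n-j+1}$ as in (\ref{ddc}). Since $\gamma$ lies in the image of $L^*$, the pointwise Lefschetz decomposition gives $\gamma=L^{r+1}\gamma'$, where $\gamma'$ is obtained from $\gamma$ by a polynomial in $L$ and $L^*$. Then $\gamma'$ has bounded spectrum, $dd^c\gamma'\in E^j$, and $\psi=L^{r+1}dd^c\gamma'$. The claim is proved.

By the claim every class in $H^j$ has a representative $\alpha$ for which $\omega_0T\alpha$ is harmonic. Hence (\ref{tim}) also holds for classes, with the quotient norms. This gives (HR). It also shows that $T:H^j\to H^{n-j}$ is bounded below, so that it is injective with closed image. A class annihilating the image lies in $\ker T$ and hence is zero. This gives (HL).
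\end{proof}

\subsection{Relations between mixed volumes.}
It remains to prove part (ii). We use the Bedford--Taylor products $dd^cg_1\wedge\dots\wedge dd^cg_j$ of continuous plurisubharmonic functions \cite[Chapter III, \S3]{D}. They are closed positive currents, symmetric and additive in the $g_i$, and continuous under locally uniform convergence. By the Chern--Levine--Nirenberg inequality, their mass on a compact subset of a domain is at most a constant times $\prod_i\sup|g_i|$.

\begin{lemma}\label{current}
Let $P$ be homogeneous of degree $j$, $1\le j\le n$, with $P(\Lambda)\vol=0$. Then the current $\tau=P(dd^ch_1,\dots,dd^ch_s)$ vanishes.
\end{lemma}
\begin{proof}
By assumption $P(\partial_\lambda)|_{\lambda=0}\vol(M+K_\lambda)=0$ for all bodies $M\subset\RR^n$. View $\RR^n$ as a coordinate hyperplane of $\RR^{n+1}$. By Fubini's theorem the same identity holds for $\vol_{n+1}$ and all bodies $M\subset\RR^{n+1}$. Replace $M$ by $M+tM'$ and differentiate at $t=0$. Since support functions span a dense subspace of $C(S^n)$, we obtain $P(\partial_\lambda)|_{\lambda=0}S_{M+K_\lambda}=0$, where $S_M$ is the surface area measure.

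The Monge--Amp\`ere measure of $g(u)=h_M(u,1)$ is the image of $\xi_{n+1}dS_M(\xi)$ under the central projection of the open upper hemisphere. Also $h_{M+K_\lambda}(u,1)=g(u)+\sum\lambda_ih_i(u)$. Therefore $\tau\wedge(dd^cg)^{n-j}=0$. On any ball every convex quadratic function coincides with some such $g$.

Let $\Sigma^j$ be the span of the constant forms $(dd^cg)^j$ with $g(u)$ quadratic. By polarization $\tau\wedge\Sigma^{n-j}=0$. The current $\tau$ has values in $\Sigma^j$, since this is so for smooth approximations of the $h_i$. Diagonalizing $g$, we see that $\Sigma^j$ is spanned by the forms $\prod_{a\le j}du_a\wedge dy_a$ taken in all orthonormal coordinate systems of $\RR^n$. So the Euclidean Hodge star maps $\Sigma^j$ onto $\Sigma^{n-j}$, and the wedge pairing between these spaces is perfect. Hence $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module} (ii)]
We may assume that $1\le j=\deg P\le n$. Replacing the $f_i$ by the $h_i$ one factor at a time and using Lemma \ref{current}, we get
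$$P(\theta_1,\dots,\theta_s)=dd^cU.$$
Here $U$ is a finite linear combination of currents $(f_i-h_i)\,dd^cg_1\wedge\dots\wedge dd^cg_{j-1}$, and each $g_a$ is one of $f_1,\dots,f_s,h_1,\dots,h_s$. Let $|U|$ be the total variation of $U$ with respect to $\theta$, projected to $\RR^n$. Let $\sigma$ be a harmonic $L^2$-form of type $(n-j,n-j)$. We first show that $|\sigma|$ is $|U|$-integrable.

Fix $u$, lift everything to $\CC^n$, and choose linear coordinates in which $|\cdot|_u$ is the standard norm. By (\ref{sc}) and (\ref{slow}), over $\cE_u(2\rho)$ the metric is equivalent to the flat one and has bounded derivatives of each order, uniformly in $u$. Subtract from both $f_i$ and $h_i$ the affine function tangent to $f_i$ at $u$. By (\ref{log}) both become bounded by $c\,l(u)$ there. Apply the Chern--Levine--Nirenberg inequality and interior elliptic estimates on the product of $\cE_u(2\rho)$ with a unit cube in the new $y$-variables. Since all objects are independent of $y$, the result is
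$$|U|(\cE_u(\rho))\le c\,l(u)^j\mu(\cE_u(\rho)),\qquad
\sup_{\cE_u(\rho)}|\sigma|^2\le\frac{c}{\mu(\cE_u(\rho))}\int_{\cE_u(2\rho)}|\sigma|^2d\mu.$$
Choose a maximal disjoint family of ellipsoids $\cE_{u_a}(\rho/5)$. By (\ref{slow}) the $\cE_{u_a}(\rho)$ cover $\RR^n$, and the $\cE_{u_a}(2\rho)$ have bounded overlap. Summing over $a$ and using the Cauchy--Schwarz inequality and (\ref{tail}), we find
$$\int|\sigma|\,d|U|\le c\,\|l^j\|_{L^2(\mu)}\|\sigma\|_{L^2}<\infty.$$

Since $\sigma$ is closed and of pure type,
$$\int_X\chi_b\,P(\theta_1,\dots,\theta_s)\wedge\sigma=\int_XU\wedge dd^c\chi_b\wedge\sigma.$$
The right hand side tends to $0$ as $b\to\infty$, by dominated convergence. So $P\one$ annihilates $H^{n-j}$, that is, $P\one=0$.
\end{proof}

\section{Uniform estimates in Lefschetz modules.}
In this section $H$ is any Lefschetz module of degree $N$, all its elements are taken homogeneous, and $\omega\in\cP$. The positive constants $c$ and $\delta$ depend \emph{only on $N$}.

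\subsection{Hodge norms.}
By (HL) every $\alpha\in H^j$ has a unique decomposition
$$\alpha=\sum_{i\le\min(j,N-j)}\omega^{j-i}\alpha_i,\qquad\alpha_i\in H^i,\quad\omega^{N-2i+1}\alpha_i=0.$$
By (HR) the formula $\|\alpha\|^2=\sum_i(-1)^i(\alpha_i,\omega^{N-2i}\alpha_i)$ defines a norm, the \emph{Hodge norm} with respect to $\omega$. Multiplication by $\omega$ does not increase it, and $\omega^{N-2j}:H^j\to H^{N-j}$ is an isometry for $2j\le N$. For $\beta\in H^{N-j}$ we have $(\alpha,\beta)=\sum_i(\alpha_i,\omega^{N-2i}\beta_i)$. Hence
\begin{equation}\label{dual}
\|\alpha\|=\max\{(\alpha,\beta):\beta\in H^{N-j},\ \|\beta\|\le1\}.
\end{equation}
If $2j\le N$, then $(-1)^j(\alpha,\omega^{N-2j}\alpha)=\sum_i(-1)^{j-i}\|\alpha_i\|^2$ and $\|\omega^{N-2j+1}\alpha\|^2=\sum_{i<j}\|\alpha_i\|^2$. This yields an inequality which we use constantly:
\begin{equation}\label{basic}
\|\alpha\|^2\le(-1)^j(\alpha,\omega^{N-2j}\alpha)+2\|\omega^{N-2j+1}\alpha\|^2\qquad(\alpha\in H^j,\ 2j\le N).
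\end{equation}

\begin{lemma}\label{bounded}
If $-\omega\le w\le\omega$, then $\|w\alpha\|\le c\|\alpha\|$ for all $\alpha$.
\end{lemma}
\begin{proof}
Below $w,w_i$ denote linear forms between $-\omega$ and $\omega$. We prove by induction on $j\le N/2$, with $r=N-2j$, the two statements
\begin{align*}
(a_j)&\qquad\|w\sigma\|\le c\|\sigma\|&&\text{for }\sigma\in H^{j-1},\\
(b_j)&\qquad|(\alpha,w_1\cdots w_r\beta)|\le c\|\alpha\|\|\beta\|&&\text{for }\alpha,\beta\in H^j.
\end{align*}
By (\ref{dual}) they imply the lemma: $(a_j)$ also bounds $w$ on $H^{N-j}$, and $(b_j)$ bounds $w$ on $H^j$ when $N=2j+1$.

To get $(a_j)$, apply (\ref{basic}) to $w\sigma$ and bound both terms by $(b_{j-1})$.

We prove $(b_j)$ for products $w_1\cdots w_p\omega^{r-p}$ by induction on $p$, the case $p=0$ being clear. Put
$$T=(\omega+\eps w_1)\cdots(\omega+\eps w_p)\,\omega^{r-p}.$$
By $(b_{j-1})$ we can fix $\eps=\eps(N)\in(0,1)$ so that $\|\omega^2T\sigma\|\geq\frac12\|\sigma\|$ on $H^{j-1}$. Given $\alpha\in H^j$, use (HL) to find $\sigma\in H^{j-1}$ with $\omega^2T\sigma=\omega T\alpha$ (for $j=0$ take $\sigma=0$). For $\gamma\in H^{j-1}$ we have
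$$(\omega T\alpha,\gamma)=\big(\alpha,\ (\omega+\eps w_1)\cdots(\omega+\eps w_{p-1})\,\omega^{r-p+1}\cdot(\omega+\eps w_p)\gamma\big).$$
This is at most $c\|\alpha\|\|\gamma\|$ by $(a_j)$ and the induction on $p$. So $\|\sigma\|\le2\|\omega T\alpha\|\le c\|\alpha\|$. Now (HR), applied to $\alpha-\omega\sigma$, gives
$$(-1)^j(\alpha,T\alpha)\geq(-1)^j(\sigma,\omega T\alpha)\geq-c\|\alpha\|^2.$$
Expand $T$. The terms with fewer than $p$ factors $w_i$ are already bounded, so $(-1)^j(\alpha,w_1\cdots w_p\omega^{r-p}\alpha)\geq-c\|\alpha\|^2$. Replacing $w_1$ by $-w_1$ gives the upper bound, and polarization completes the proof.
\end{proof}

\subsection{Descent.}
Let $T$ be a product of $q\le N$ elements of $\cP$. Directly from the definition, $H_T=H/\ker T$ with the form $(\alpha,\beta)_T=(\alpha,T\beta)$ is a Lefschetz module of degree $N-q$, and $(H_T)_{T'}=H_{TT'}$. Denote by $\|\alpha\|_T$ the Hodge norm, with respect to $\omega$, of the image of $\alpha$ in $H_T$. For a number $\kappa>0$ we have $\|\alpha\|_{\kappa T}=\sqrt\kappa\,\|\alpha\|_T$. The next two lemmas require no lower bound on the factors of $T$.

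\begin{lemma}\label{restrict}
If $\nu\in\cP$ and $\nu\le\omega$, then $\|\alpha\|_\nu\le c\|\alpha\|$ and $\|\nu\alpha\|\le c\|\alpha\|_\nu$ for all $\alpha$.
\end{lemma}
\begin{proof}
Let $(r_j)$ be the first inequality on $H^j$. By (\ref{dual}) it is equivalent to the second inequality on $H^{N-1-j}$. The statement $(r_N)$ is trivial. For $\alpha\in H^j$, the inequality (\ref{basic}) in $H_\nu$ and in $H$ gives respectively
\begin{align*}
\|\alpha\|_\nu^2&\le|(\alpha,\nu\omega^{N-2j-1}\alpha)|+2\|\omega^{N-2j}\alpha\|_\nu^2&&(2j+1\le N),\\
\|\nu\alpha\|^2&\le|(\alpha,\nu\omega^{N-2j-2}\alpha)_\nu|+2\|\nu\omega^{N-2j-1}\alpha\|^2&&(2j+2\le N).
\end{align*}
By Lemma \ref{bounded} in $H$, the first line shows $(r_{N-j})\Rightarrow(r_j)$. By Lemma \ref{bounded} in $H_\nu$, the second shows $(r_j)\Rightarrow(r_{N-1-j})$. The chain $(r_N)\Rightarrow(r_0)\Rightarrow(r_{N-1})\Rightarrow(r_1)\Rightarrow\cdots$ reaches every degree.
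\end{proof}

The following lemma is our substitute for the descent lemma. Its proof plays the signs in $H$ and $H_{\nu^2}$ against each other, a device familiar from Saito's work on polarized modules \cite{Sa}.

\begin{lemma}\label{descent}
Let $T=\nu_1\cdots\nu_q$ with $\nu_i\in\cP$, $\nu_i\le\omega$. Then, for some $\delta=\delta(N)\in(0,1)$ and all $\alpha$,
$$\|\alpha\|_T\le c\,\|T\alpha\|^\delta\|\alpha\|^{1-\delta}.$$
\end{lemma}
\begin{proof}
First let $T=\nu$. We use induction on $N$, and for fixed $N$ descending induction on the degree $i$ of $\alpha$. The case $i=N$ is trivial. Let $\|\alpha\|=1$ and $\eps=\|\nu\alpha\|\le c$. Call a quantity \emph{small} if it is at most $c\eps^\delta$ for some $c,\delta$. By induction $\|\omega\alpha\|_\nu$ is small.

If $2i\le N-1$, then (\ref{basic}) in $H_\nu$ gives $\|\alpha\|_\nu^2\le\eps+2\|\omega\alpha\|_\nu^2$, as required. This also settles $N=1$.

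Otherwise put $j=N-1-i$ and $r=i-j\geq1$. By (HL) there is $\sigma\in H^j$ with $\nu\omega^r\sigma=\nu\alpha$. Apply (\ref{basic}) to $\nu\sigma$ in $H$ and to $\sigma$ in $H_{\nu^2}$:
\begin{align*}
\|\nu\sigma\|^2&\le(-1)^{j+1}(\sigma,\nu^2\omega^{r-1}\sigma)+2\|\nu\alpha\|^2,\\
0&\le(-1)^{j}(\sigma,\nu^2\omega^{r-1}\sigma)+2\|\alpha\|_{\nu^2}^2.
\end{align*}
Adding, we get $\|\nu\sigma\|^2\le2\eps^2+2\|\alpha\|^2_{\nu^2}$. By Lemma \ref{restrict}, $\|\alpha\|_\nu\le c$ and $\|\nu\alpha\|_\nu\le c\eps$. So the induction hypothesis for the module $H_\nu$ shows that $\|\alpha\|_{\nu^2}$ is small. Hence $\|\nu\sigma\|$ is small. Finally, by (\ref{basic}) in $H_\nu$,
$$\|\alpha\|_\nu^2=\|\sigma\|_\nu^2\le(-1)^j(\nu\sigma,\alpha)+2\|\omega\alpha\|_\nu^2,$$
which is small.

For $T=\nu T'$ use induction on $q$. In $H_\nu$ it gives $\|\alpha\|_T\le c\|T'\alpha\|_\nu^\delta\|\alpha\|_\nu^{1-\delta}$. It remains to apply the case just proved to $T'\alpha$, together with Lemmas \ref{bounded} and \ref{restrict}.
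\end{proof}

\subsection{Variation of the Hodge norm.}

\begin{lemma}\label{variation}
Let $N\geq1$, $\nu\in\cP$, and $\nu\le\omega$. Let $y(t)$ be the square of the Hodge norm of $\alpha$ with respect to $\omega+t\nu$. Then $y$ is differentiable at $0$, and
$$y'(0)\le\tfrac12\|\alpha\|^2+c\,\|\nu\alpha\|^2.$$
\end{lemma}
\begin{proof}
Let $\alpha\in H^i$ and $p=\min(i,N-i)$. For $0\le j\le p$ put $\psi_j=\omega^{N-i-j}\alpha$, and define $\sigma_j\in H^j$ by $\omega^{N-2j}\sigma_j=\psi_j$. Then
$$G_j:=(-1)^j(\sigma_j,\psi_j)=\sum_{a\le j}(-1)^{j-a}\|\alpha_a\|^2,\qquad\text{so}\qquad\|\alpha\|^2=G_p+2\sum_{j<p}G_j.$$
Replace $\omega$ by $\omega+t\nu$ in these formulas, and write $r=N-2j$. By Lemma \ref{bounded} the bijections $(\omega+t\nu)^r:H^j\to H^{N-j}$ form a polynomial family of bounded operators, isometric at $t=0$. So their inverses are bounded near $0$ and differentiable at $0$. We obtain
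$$G_j'(0)=2(-1)^j(\sigma_j,\psi_j'(0))-r\,(-1)^j(\sigma_j,\nu\omega^{r-1}\sigma_j).$$
The first term is at most $2N\|\alpha\|\|\nu\alpha\|$. The second is absent if $r=0$. Otherwise, by (\ref{basic}) in $H_\nu$, it is at most $2r\|\psi_j\|_\nu^2\le2N\|\alpha\|_\nu^2$. Thus $y'(0)\le c\|\alpha\|\|\nu\alpha\|+c\|\alpha\|_\nu^2$. Lemma \ref{descent} and Young's inequality finish the proof.
\end{proof}

\section{Lefschetz operators of arbitrary bodies.}
We now return to valuations. Recall that $1\le k\le n/2$.

\subsection{The main results.}

\begin{theorem}\label{HL}
Let $C$ have non-empty interior, and let $D_1,\dots,D_q$ be arbitrary bodies, $0\le q<n-2k$. If $\phi\in\cA^k(C)$ and $\Lambda_C\Lambda_\bD\phi=0$, then $\Lambda_\bD\phi=0$. Consequently, for any bodies $C_1,\dots,C_{n-2k}$ with non-empty interior, $\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}$ is injective on $\bigcap_i\cA^k(C_i)$.
\end{theorem}

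\begin{theorem}\label{HR}
Let $C$ have non-empty interior, and let $D_1,\dots,D_{n-2k}$ be arbitrary bodies. If $\phi\in\tA^k(C)$ and $\Lambda_C\Lambda_\bD\phi=0$, then $(-1)^k\phi*\Lambda_\bD\phi\geq0$. For $\phi\in\cA^k(C)$ equality holds if and only if $\Lambda_\bD\phi=0$.
\end{theorem}

\begin{corollary}\label{smooth}
a) If $C_1,\dots,C_{n-2k}$ are of class $C^{1,1}$, then $\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}$ is injective on $Val^{sm}_{n-k}$, and the form $\phi*\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}\psi$ on $Val^{sm}_{n-k}$ is non-degenerate.

b) If $C$ is of class $C^{1,1}$, then Theorem \ref{HR}, with its equality case, holds for all $\phi\in Val^{sm}_{n-k}$ and arbitrary bodies $D_1,\dots,D_{n-2k}$.
\end{corollary}

Both theorems follow from one statement.

\begin{proposition}\label{main}
Let $q,r\geq0$ and $q+r=n-2k$. Let $C$ have non-empty interior, let $D_1,\dots,D_q$ be arbitrary bodies, and let $\phi\in\tA^k(C)$ satisfy $\Lambda_C^{r+1}\Lambda_\bD\phi=0$. Then
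$$Q:=(-1)^k\phi*\Lambda_C^r\Lambda_\bD\phi\geq0.$$
If $Q=0$ and $\phi\in\cA^k(C)$, then $\Lambda_\bD\phi=0$.
\end{proposition}
\begin{proof}
Only finitely many summands of $C$ occur in an expression for $\phi$. Averaging the corresponding decompositions of $C$, we write $C=K_1+\dots+K_p$ so that each of these summands is a dilate of some $K_i$. Extend the list to $K_1,\dots,K_s$ by adding the other bodies occurring in $\phi$, the bodies $D_i$, and an arbitrary test body $M$. Let $d_i$ be the variable corresponding to $D_i$, and put
$$\ell=x_1+\dots+x_p,\qquad\eta=x_1+\dots+x_s.$$
Then $\phi=P(\Lambda)\vol$, where $\deg P=k$ and each monomial of $P$ has at most one factor outside $x_1,\dots,x_p$. If $\phi\in\cA^k(C)$, we take $P\in\RR[x_1,\dots,x_p]$. Let $H$ be the module of Theorem \ref{module}, and $\alpha=P\one$. For a polynomial $G$ of degree $n$ write $I(G)=G(\Lambda)\vol=(\one,G\one)$.

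Fix $\zeta\in\cP$ with $\zeta\le\eta$. For $\kappa,t\in(0,1]$ and $0\le a\le k+r$ put
$$\omega=\ell+\kappa\eta,\qquad S_a=\zeta^a(d_1+t\eta)\cdots(d_q+t\eta).$$
The module $H_{S_a}$ has degree $N=2k+r-a\geq k$. Denote by $\|\cdot\|_a$ its Hodge norm with respect to $\omega$. The constants $c$ below are independent of $\kappa$ and $t$. We will always let $t\to0$ first, and then $\kappa\to0$.

\smallskip
\emph{Step 1: a priori bounds.} Let $0\le w\le\eta$. Since $H^0=\RR\one$ and $\|\one\|_a^2=I(S_a\omega^N)$, we have
$$\|w\one\|_a^2\le\frac{2\,I(S_aw\omega^{N-1})^2}{I(S_a\omega^N)}.$$
For $N=1$ this follows from (\ref{dual}). For $N\geq2$ it follows from (\ref{basic}), (\ref{dual}), and $I(S_aw^2\omega^{N-2})\geq0$. As $C$ has interior points, the body corresponding to $w$ lies in a translate of $cC$. The body corresponding to $\omega$ contains a translate of $C$. By monotonicity of mixed volumes $I(S_aw\omega^{N-1})\le c\,I(S_a\omega^N)$, and $I(S_a\omega^N)$ is bounded. Hence $\|w\one\|_a\le c$. Since $x_1,\dots,x_p\le\omega$, Lemma \ref{bounded} gives $\|\alpha\|_a\le c$, and
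\begin{equation}\label{strong}
\|\eta\alpha\|_a\le c\qquad\text{if }\phi\in\cA^k(C).
\end{equation}
For general $\phi$, apply Lemma \ref{restrict} in $H_{S_0}$ with $\nu=\kappa\eta$, and use the bound $\|\alpha\|_1\le c$ for $\zeta=\eta$. This gives
\begin{equation}\label{weak}
\|\kappa\eta\alpha\|_0\le c\sqrt\kappa.
\end{equation}

\smallskip
\emph{Step 2: the inequality.} Put $\beta=\ell^{r+1}\alpha$. By Theorem \ref{module} (ii), $d_1\cdots d_q\beta=0$. So for fixed $\kappa$ the Hodge norm of $S_0\beta$ in $H$ is $O(t)$. Lemma \ref{descent}, applied to $\nu_i=\frac\kappa2(d_i+t\eta)\le\omega$, shows that $\|\beta\|_0\to0$ as $t\to0$. By (\ref{basic}),
$$\|\alpha\|_0^2\le(-1)^kI(P^2\omega^rS_0)+2\|\omega^{r+1}\alpha\|_0^2.$$
By Lemma \ref{bounded}, $\|(\omega^j-\ell^j)\alpha\|_0\le c\|\kappa\eta\alpha\|_0$ for $j=r,r+1$. Replace $\omega$ by $\ell$ in both terms, and absorb the error $c\|\alpha\|_0\|\kappa\eta\alpha\|_0$ by Young's inequality. Since $(-1)^kI(P^2\ell^rS_0)\to Q$, we get for fixed $\kappa$
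\begin{equation}\label{key}
\tfrac12\|\alpha\|_0^2\le Q+c\,\|\kappa\eta\alpha\|_0^2+o(1)\qquad(t\to0).
\end{equation}
By (\ref{weak}) it follows that $Q\geq-c\kappa$. Hence $Q\geq0$.

\smallskip
\emph{Step 3: propagation of vanishing.} From now on let $Q=0$ and $\phi\in\cA^k(C)$. Put $Y_a(\kappa)=\limsup_{t\to0}\|\alpha\|_a^2$. We prove by induction that
\begin{equation}\label{rate}
Y_a(\kappa)\le c\kappa^2\qquad(0\le a\le k+r).
\end{equation}
For $a=0$ this follows from (\ref{key}) and (\ref{strong}). Let $a\geq1$. Lemma \ref{restrict} in $H_{S_{a-1}}$, with $\nu=\kappa\zeta$, gives the weaker bound
$$Y_a(\kappa)\le c\kappa^{-1}Y_{a-1}(\kappa)\le c\kappa.$$
To improve it, fix $t$ and consider $y(\kappa)=\|\alpha\|_a^2$. Lemma \ref{variation} in $H_{S_a}$, with $\nu=\kappa\eta$, and (\ref{strong}) give $\kappa y'\le\frac12y+c\kappa^2$. Thus $(\kappa^{-1/2}y)'\le c\kappa^{1/2}$. Integrating from $\kappa_0$ to $\kappa$ and letting $t\to0$, we find
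$$\kappa^{-1/2}Y_a(\kappa)\le\kappa_0^{-1/2}Y_a(\kappa_0)+c\kappa^{3/2}\le c\kappa_0^{1/2}+c\kappa^{3/2}.$$
Letting $\kappa_0\to0$ proves (\ref{rate}).

\smallskip
\emph{Step 4: conclusion.} For $a=k+r$ the module $H_{S_a}$ has degree $k$, so
$$|I(PS_a)|=|(\alpha,\one)_{S_a}|\le\|\alpha\|_a\|\one\|_a\le c\|\alpha\|_a.$$
By (\ref{rate}) we conclude that $I(P\zeta^{k+r}d_1\cdots d_q)=0$. Let $\zeta$ tend to the variable corresponding to $M$. The valuation $\Lambda_\bD\phi$ is homogeneous of degree $k+r$, so
$$0=\Lambda_M^{k+r}\Lambda_\bD\phi=(k+r)!\,(\Lambda_\bD\phi)(M).$$
Since $M$ was arbitrary, $\Lambda_\bD\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{HL} and \ref{HR}]
Theorem \ref{HR} is the case $r=0$ of Proposition \ref{main}. In Theorem \ref{HL} put $r=n-2k-q\geq1$. Then $\Lambda_C\Lambda_\bD\phi=0$ implies both $\Lambda_C^{r+1}\Lambda_\bD\phi=0$ and $Q=0$, so $\Lambda_\bD\phi=0$. The last assertion of Theorem \ref{HL} follows by cancelling the operators $\Lambda_{C_i}$ one after another.
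\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
By a theorem of Knoerr \cite{Kn}, found independently by van Handel (see \cite[Section 2]{BKW}), the space $Val^{sm}_{n-k}$ is the linear span of the valuations (\ref{mv}) with $A_i\in\cK^\infty_+$. Each such $A_i$ is a summand of a large ball. Hence $Val^{sm}_{n-k}\subset\cA^k(C)$ for every $C$ of class $C^{1,1}$, and both theorems apply. For the non-degeneracy, note that $(\Lambda_M^k\vol)*\psi'=k!\,\psi'(M)$ for $\psi'=\Lambda_{C_1}\cdots\Lambda_{C_{n-2k}}\psi$, and that the bodies $M\in\cK^\infty_+$ are dense among all bodies.
\end{proof}

\subsection{Sharpness of the hypotheses.}
In the first three examples $C=J_1+\dots+J_n$ is the unit cube, where $J_i=[0,e_i]$. The valuation $\Lambda_{J_1}\cdots\Lambda_{J_j}\vol$ is the volume of the projection onto $\{e_1,\dots,e_j\}^\perp$, and $\Lambda_{J_i}^2\vol=0$. A smooth function $f$ on the unit sphere can be written as $h_A-h_{A'}$ with $A,A'\in\cK^\infty_+$, and we put $\Lambda_f=\Lambda_A-\Lambda_{A'}$. This operator kills the volume of the projection onto any subspace on which $f$ vanishes.

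\medskip
{\bf Example 1.} \emph{The inequality fails with two unrestricted bodies} (compare van Handel's example in \cite{vH}). Let $f\neq0$ have mean zero and support in the open positive orthant. Then $\Lambda_C\Lambda_f\vol=0$. As $f$ is not linear, the Poincar\'e inequality on the sphere gives
$$V(f,f,B[n-2])=\frac1n\int_{S^{n-1}}\Big(f^2-\frac{|\nabla f|^2}{n-1}\Big)<0.$$
For $n=4$, $k=2$ the valuation $\phi=\Lambda_f\Lambda_B\vol$ therefore satisfies $\Lambda_C\phi=0$ and $\phi*\phi<0$. In any dimension $\Lambda_f\Lambda_B^{k-1}\vol$ is a non-zero smooth valuation killed by $\Lambda_C$. So the regularity assumption in Corollary \ref{smooth} cannot simply be dropped.

\medskip
{\bf Example 2.} \emph{The equality statement fails with one unrestricted body.} Let $n=4$, $k=2$, and let $f$ be a narrow bump function centered at $(0,1,1,1)/\sqrt3$. The valuation $\phi=\Lambda_f\Lambda_{J_1}\vol\in\tA^2(C)$ is non-zero, because $f$ is not linear on $e_1^\perp$. Since $f$ vanishes on all coordinate $2$-planes, $\Lambda_C\phi=0$. But $\phi*\phi=0$.

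\medskip
{\bf Example 3.} Both examples extend to all $k\geq2$ and $n\geq2k$. Keep the bodies defining $\phi$ inside $\RR^4\subset\RR^n$, apply in addition $\prod_{i=3}^k(\Lambda_{J_{2i-1}}-\Lambda_{J_{2i}})$, and take $\bD=(J_{2k+1},\dots,J_n)$. Then $\Lambda_C\Lambda_\bD\phi=0$ and $\Lambda_\bD\phi\neq0$, while $(-1)^k\phi*\Lambda_\bD\phi$ is $2^{k-2}$ times its four-dimensional value.

\medskip
{\bf Example 4.} \emph{The interior of $C$ is needed for the cancellation law.} Take $n\geq3$, $k=1$, $C=J_1$, and $\phi=\Lambda_{J_1}\vol$. Then $\phi\neq0$ and $\Lambda_C\phi=0$.

\medskip
{\bf Example 5.} \emph{Surjectivity fails.} Let $C\subset\RR^3$ be a sum of four segments, any three of which are linearly independent. All facets of $C$ are parallelograms, so its summands are the translates of sums of subsegments. Hence $\dim\cA^1(C)=4$. The space $\cA^2(C)$ is spanned by the widths in six different directions, so it has dimension $6$.

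\end{document}
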